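# Observation Protocols with Teams: All Presburger Predicates, Verifiable in PSPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population protocols compute exactly the Presburger predicates, but deciding whether a given protocol computes a given predicate is Ackermann-complete. For immediate observation protocols the problem is PSPACE-complete, but these protocols compute neither majority nor parity. Esparza, Jaax, Raskin and Weil-Kennedy [Distributed Computing, 2021] asked whether a natural model of indistinguishable agents can combine full expressive power with a manageable correctness problem. We give such a model. It adds one primitive to immediate observation: agents may bind into a team, from which they are later released in the states in which they joined. Team protocols compute exactly the Presburger predicates, their reachability relation is Presburger-definable, and their correctness problem is coNEXP-complete. If every team is a pair or consists of agents in a single state, all Presburger predicates remain computable and correctness becomes PSPACE-complete. This is the same complexity as for immediate observation, and as for checking a single input.

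## 1 Introduction

In a population protocol [1], anonymous finite-state agents meet in pairs and update their states. They must eventually agree on whether the multiset of their inputs satisfies a predicate. Angluin et al. [2] proved that the predicates computable in this way are those of Presburger arithmetic, and determined the power of several weaker communication mechanisms. In the *immediate observation* model (IO), an agent changes state after seeing the state of another agent, which is unaffected. IO protocols compute only Boolean combinations of predicates $x\ge c$.

The *correctness problem* asks whether a protocol computes a given predicate on all inputs. For the standard model it is equivalent to Petri net reachability [10], and therefore Ackermann-complete [8, 17, 18]. Esparza, Jaax, Raskin and Weil-Kennedy [11] analysed the other mechanisms and found a sharp divide. Correctness is PSPACE-complete for IO and $\Pi_2^p$-complete for delayed observation, but non-elementary for all the transmission models. So every model in their classification that can compute majority, or even parity, has a non-elementary correctness problem. They concluded by asking whether some natural model escapes this trade-off.

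We answer the question by extending IO with an operation that leaves no trace on its participants. Agents can *bind* into a team. The team can be observed like an agent, and it can later be *released*, whereupon its members resume in the states in which they joined. Binding thus takes agents out of circulation without changing them. In biochemistry this is known as sequestration, a common way of comparing concentrations [5]. We call a protocol *simple* if every team is a pair or consists of agents in one state. Such teams correspond to dimers and homo-oligomers, or to handshakes and quorums.

**Main Theorem.**

1. Team protocols and simple team protocols both compute exactly the Presburger predicates. A simple protocol for a quantifier-free predicate can be constructed in polynomial time.
2. The correctness problem is PSPACE-complete for simple team protocols, and coNEXP-complete for all team protocols.
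3. The reachability relation of every team protocol is effectively Presburger-definable.

Every IO protocol is a simple team protocol, so part 2 contains the IO upper bound of [11]. Table 1 compares the models.

| Model | Predicates | Single input | All inputs |
|---|---|---|---|
| Delayed observation [2, 11] | combinations of $x\ge1$ | $\Pi_2^p$ | $\Pi_2^p$ |
| Immediate observation [2, 11] | combinations of $x\ge c$ | PSPACE | PSPACE |
| **Simple team protocols** | **Presburger** | **PSPACE** | **PSPACE** |
| **Team protocols** | **Presburger** | **PSPACE** | **coNEXP** |
| Standard protocols | Presburger | PSPACE | Ackermann |

*Table 1: Expressive power and complexity of correctness. All complexity entries are completeness results.*

The upper bounds rest on two facts. First, the feasibility of an execution depends only on how many agents travel between each initial and final situation, counted up to a threshold. This turns reachability into a family of integer flow problems. Second, for simple protocols the underlying matrix has at most two nonzero entries per column, and all its nonzero subdeterminants divide one number with polynomially many bits. It follows that an incorrect simple protocol fails on an input of at most exponential size.

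The model departs from standard population protocols in two respects. Binding may involve more than two agents, which cannot be avoided for simple protocols (Corollary 6.5). Further, an input symbol may supply several agents, as when a device runs several threads or an input molecule is split [6]. Our simple protocols use this. With arbitrary teams, one agent per input symbol suffices. We make no claims about running time.

Section 2 defines the model and constructs protocols for all Presburger predicates. Section 3 proves the lower bounds. Sections 4 and 5 prove the Pruning and Closure Theorems, from which Section 6 derives the upper bounds. Section 7 discusses related models.

## 2 Protocol Models

### 2.1 Multisets and linear arithmetic

A multiset over a finite set $S$ is a vector $C\in\mathbb N^S$, and we identify $s\in S$ with its unit vector. We write $|C|$ for the sum of the entries and $\|C\|$ for their largest absolute value. The *truncation* $\min(C,K)$ at $K\in\mathbb N$ is taken componentwise.

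A *formula* is a Boolean combination of linear inequalities and congruences with integer coefficients. Its *norm* is the largest absolute value of a number in its inequalities. Its *period* is the least common multiple of its moduli. Formulas define exactly the Presburger sets. All numbers are written in binary, and *exponential* means at most $2^{\mathrm{poly}(n)}$, where $n$ is the size of the problem instance.

We use two known bounds.

**Fact 2.1** (Pottier [19]). Let $M$ be a $k\times l$ integer matrix with entries of absolute value at most $B$. Every solution $z\in\mathbb N^l$ of $Mz=0$ is a sum of solutions $z'\in\mathbb N^l$ with $|z'|\le(1+lB)^k$.

**Fact 2.2** (Jančar, Leroux and Valůšek [15]). A satisfiable formula with $d$ integer variables, norm $N$ and period $m$ has a solution $z$ with $\|z\|\le m\,(1+(d+1)!\,(dN+1)^d)$.

The next lemma is a form of quantifier elimination in the style of [7, 14]. We include the proof because we need to know which moduli occur. For a set $F$ of column indices, $\mathbb N^F$ denotes the nonnegative integer vectors supported on $F$.

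**Lemma 2.3.** Let $M$ be a $k\times l$ integer matrix whose subdeterminants have absolute value at most $\Delta\ge1$, and let $F$ be a set of columns. The set $M\mathbb N^F$ is defined by a formula of norm $(k+l+\Delta)^{O(1)}$ whose moduli are absolute values of nonzero subdeterminants of $M$. The formula is computable in time $(2\Delta)^{O(k+l)}$. Every $v\in M\mathbb N^F$ has a preimage $z\in\mathbb N^F$ with $\|z\|\le(k+l+\Delta)^{O(1)}(\|v\|+1)$.

*Proof.* Let $v=Mz$ with $z\in\mathbb N^F$, and call column $j$ large if $z_j\ge\Delta$. Suppose the large columns are linearly dependent. By Cramer's rule there is an integer kernel vector $\kappa$ supported on them, with $\|\kappa\|\le\Delta$ and some positive entry. Subtract $\kappa$ from $z$ repeatedly until an entry in the support of $\kappa$ falls below $\Delta$. This keeps $z$ nonnegative and shrinks the set of large columns.

We may therefore assume that $z=z^0+z^1$, where $z^0\in\mathbb N^F$ satisfies $\|z^0\|<\Delta$, and $z^1\in\mathbb N^D$ for a linearly independent set $D\subseteq F$.

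Fix $z^0$ and $D$. Choose rows that form a nonsingular square matrix $M_0$ with the columns $D$, and let $\delta=\det M_0$. Then $z^1$ must equal $\mathrm{adj}(M_0)v_0/\delta$, where $v_0$ is the restriction of $v-Mz^0$ to these rows. This gives the bound on $\|z\|$. Integrality of this vector is expressed by congruences modulo $|\delta|$. Its nonnegativity and the remaining rows are expressed by linear inequalities in $v$. Take the disjunction over all $z^0$ and $D$. ∎

### 2.2 Team Protocols

**Definition 2.4.** A *team protocol* consists of the following data.

- Disjoint finite sets $Q$ of *states* and $T$ of *team types*, and a nonempty multiset $\mu(t)\in\mathbb N^Q$ of *members* for each $t\in T$. The elements of $S=Q\cup T$ are called *species*.
- A finite set of *rules* of the forms
$$q\to q'\ \ (\textit{move},\ q\ne q'),\qquad \mu(t)\to t\ \ (\textit{bind}),\qquad t\to\mu(t)\ \ (\textit{release}).$$
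A rule is either unguarded or has a *guard* $g\in S$, written $L\to R\ [g]$.
- An input alphabet $\Sigma$ and an input mapping $\iota\colon\Sigma\to\mathbb N^Q$.
- A partial output mapping $o\colon S\rightharpoonup\{0,1\}$, whose domain is the set of *voters*. Every $\iota(\sigma)$ contains a voter, and if the left side of a rule contains a voter then so does its right side.

The protocol is *simple* if every $\mu(t)$ has size two or is a multiple of one state. It has *unit inputs* if $|\iota(\sigma)|=1$ for all $\sigma$.

A configuration $C\in\mathbb N^S$ counts the *free* agents in each state and the teams of each type. A rule $L\to R\ [g]$ is enabled if $C\ge L+g$, and leads to $C-L+R$. So the observed agent or team is distinct from the participants and is unaffected. An unguarded rule only requires $C\ge L$. Idle steps are always allowed. We write $\xrightarrow{*}$ for reachability, and $\mathit{pre}^*$ and $\mathit{post}^*$ for the sets of predecessors and successors.

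An *input* is a multiset $x\in\mathbb N^\Sigma$ with $|x|\ge2$. Its initial configuration is $I(x)=\sum_\sigma x(\sigma)\iota(\sigma)$. Every configuration reachable from it contains a voter. A configuration is a *$b$-consensus* if it contains no voter with output $1-b$.

An infinite execution is *fair* if it visits infinitely often each configuration that remains reachable forever. The protocol *computes* $\varphi$ if, for every input $x$, every fair execution from $I(x)$ eventually stays within the $\varphi(x)$-consensuses.

An instance of the *correctness problem* is a protocol and a formula $\varphi$. The *single-input* problem asks instead whether all fair executions from a given $I(x)$ converge to a given value.

IO protocols are team protocols with $T=\emptyset$, unit inputs and a total output mapping.

### 2.3 Correctness as a Reachability Problem

Let $\mathit{St}_b$ be the set of configurations from which only $b$-consensuses are reachable. The following characterization is as in [11].

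**Proposition 2.5.** All fair executions from $I(x)$ converge to $b$ iff $\mathit{post}^*(I(x))\subseteq\mathit{pre}^*(\mathit{St}_b)$.

*Proof.* Rules preserve the total number of agents, free or bound, so $\mathit{post}^*(I(x))$ is finite. A fair execution ends in a bottom strongly connected component and visits all of it infinitely often. Every reachable bottom component arises in this way. Hence both conditions say that all reachable bottom components lie in $\mathit{St}_b$. ∎

### 2.4 Expressive Power

**Theorem 2.6.**

(a) Given a formula $\varphi$, one can construct in polynomial time a simple team protocol that computes it.

(b) Every Presburger predicate is computed by a team protocol with unit inputs in which every species votes.

*Proof of (a).* Rewrite $\varphi$ as a Boolean combination of atoms of two kinds:

- *threshold atoms* $a\cdot x\ge c$ with $c\ge1$;
- *remainder atoms* $(a\cdot x\bmod m)\ge c$ with $a\ge0$ and $1\le c<m$.

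**Atoms.** Each atom has its own species. These include *reader* states $\mathit{yes}$ and $\mathit{no}$, a state $p$, a team type $s$ with $\mu(s)=c\,p$, and a species $z$ specified below. Every input symbol supplies one reader in state $\mathit{no}$. The common rules are
$$c\,p\to s,\qquad \mathit{no}\to\mathit{yes}\ [s],\qquad \mathit{yes}\to\mathit{no}\ [z],\qquad \mathit{yes}\to\mathit{no}\ [\mathit{no}],\qquad s\to c\,p\ [\mathit{no}].$$

For a threshold atom, $z$ is a state. The symbol $\sigma$ supplies $a_\sigma$ agents in $p$ if $a_\sigma\ge0$, and $-a_\sigma$ agents in $z$ otherwise. We add a team type $\mathit{done}$ and the rule $p+z\to\mathit{done}$.

For a remainder atom, $\sigma$ supplies $a_\sigma$ agents in $p$, and $z$ is a team type. We add a team type $\mathit{done}$ and the rules
$$m\,p\to\mathit{done},\qquad (m-c)\,p\to z,\qquad z\to(m-c)\,p,\qquad s\to c\,p\ [s].$$

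Teams of type $\mathit{done}$ are never released. Let $\ell$ be the current number of agents in state $p$, free or bound, outside these teams. Inspection of the rules gives two properties.

(i) Every reachable configuration contains $s$ or $\mathit{no}$.

(ii) If $z$ is present, we can obtain a reader in $\mathit{no}$ and then release all teams $s$.

We claim that every reachable configuration can reach one with the following property. If the atom is false, then $\ell<c$. If it is true, then $s$ is present, $z$ is absent, and $z$ cannot appear while $s$ is present.

For a threshold atom, if a free $z$ is present, apply (ii) and form as many pairs as possible. Now $\ell=\max(a\cdot x,0)$. If the atom is true, no free $z$ is left or can reappear, and we form $s$ if necessary.

For a remainder atom, first release all teams $z$. Suppose $\ell\ge m$. Release all teams $s$ but at most one. If one remains, then at least $m-c$ agents in $p$ are free, so we can form $z$, apply (ii), and release $z$. Now form teams $\mathit{done}$ until $\ell<m$. In all cases we reach $\ell=a\cdot x\bmod m$. If $\ell\ge c$, form $s$ if necessary. While $s$ is present, at most $\ell-c<m-c$ agents in $p$ are free, so $z$ cannot form. This proves the claim.

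If the atom is false, $s$ is now absent forever. By (i) some reader is in $\mathit{no}$. All others can follow it, and none can return to $\mathit{yes}$. If the atom is true, move all readers to $\mathit{yes}$. The last team $s$ can only be released by observing $\mathit{no}$, and $\mathit{no}$ can only reappear by observing $z$. So all readers stay in $\mathit{yes}$.

**Connectives.** For each connective of $\varphi$, every input symbol supplies one further reader, which stores one bit per argument. On observing a reader of an argument, it copies that reader's value into the corresponding bit. Its own value is the connective applied to its bits. Only the readers of $\varphi$ itself vote.

Readers of a connective do not influence its arguments. So from every reachable configuration we can make the readers permanently correct, one subformula at a time from the atoms upwards. Proposition 2.5 concludes the proof. ∎

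*Proof of (b).* By [12], the inputs can be covered by finitely many linear sets $L_j=\beta_j+\sum_{\pi\in\Pi_j}\mathbb N\pi$ of inputs, such that $\varphi$ has a constant value $b_j$ on $L_j$. The bases $\beta_j$ are nonzero, and we discard zero periods.

Let $Q=\Sigma$ and $\iota(\sigma)=\sigma$. For each $j$, take a *base* type $B_j$ with members $\beta_j$, and for each $\pi\in\Pi_j$ a type $P_{j,\pi}$ with members $\pi$. These types have *index* $j$ and vote $b_j$. Free agents vote $0$. The rules are as follows.

- $B_j$ is bound without a guard, and $P_{j,\pi}$ is bound with guard $B_j$.
- Any team can be released on observing a free agent or a base team of another index.
- $B_j$ can also be released on observing $B_j$.

Every reachable configuration contains a free agent or a base team. Suppose it has no free agent and enables no release. Then it consists of one team $B_j$ and some teams $P_{j,\pi}$. So $x\in L_j$, and the configuration is a terminal $\varphi(x)$-consensus.

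Otherwise we can obtain a free agent, release all teams, and return to $I(x)$. From there we choose $j$ with $x\in L_j$, bind $B_j$, and bind the remaining agents into teams $P_{j,\pi}$. ∎

The converse, that only Presburger predicates are computable, is Corollary 5.5.

## 3 Lower Bounds

Both correctness problems are PSPACE-hard for IO protocols [11], which gives the first bound.

**Theorem 3.1.** The single-input and all-inputs correctness problems for simple team protocols are PSPACE-hard.

With arbitrary teams, the problem for all inputs becomes harder.

**Theorem 3.2.** The correctness problem for team protocols is coNEXP-hard.

*Proof.* We reduce from the validity over $\mathbb N$ of sentences $\forall x\,\exists y\,\psi(x,y)$, where $\psi$ is a Boolean combination of linear inequalities. This problem is coNEXP-hard [13].

After adding an unused variable to $x$, it suffices to consider $|x|\ge2$. The variables of $x$ will be the input symbols. We may assume that $\psi$ is negation-free, with atoms $a_i\cdot x+c_i\cdot y\ge d_i$ for $1\le i\le h$. Let $\bar\psi$ be obtained by swapping $\wedge$ and $\vee$. Then $\psi$ is false exactly when $\bar\psi$ is true under the valuation that marks the violated atoms.

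**A system of equations.** Consider unknowns $w=(y,u,v,w_{\mathrm{pad}},w_*)$ over $\mathbb N$, a constant $H\ge1$, and the equations
$$\sum_j w_j=H|x|,\qquad d_iw_*-c_i\cdot y+u_i-v_i=a_i\cdot x\quad(1\le i\le h).$$
A solution is *good* if $w_*=1$ and $\bar\psi$ is false under the valuation that marks the atoms with $v_i>0$. If $w_*=1$, every violated atom has $v_i>0$. So a good solution satisfies $\psi(x,y)$.

Conversely, suppose $\psi(x,y)$ holds for some $y$. Apply Lemma 2.3 to the satisfied atoms, written as equations with slack variables. This yields a witness $y$ whose norm is at most an exponential multiple of $|x|$. Let $u_i$ and $v_i$ be the positive and negative parts of $a_i\cdot x+c_i\cdot y-d_i$. For a sufficiently large exponential $H$, independent of $x$, this extends to a good solution.

Adding a large multiple of the first equation to the others makes all coefficients nonnegative. The system then reads $\sum_jw_j\mu_j=\sum_\sigma x(\sigma)\nu_\sigma$, for nonzero vectors $\mu_j,\nu_\sigma\in\mathbb N^{h+1}$.

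**The protocol.** Take states $e_0,\dots,e_h$, one per equation, and for each unknown $w_j$ a team type $t_j$ with members $\mu_j$. The symbol $\sigma$ supplies the agents $\nu_\sigma$. Partitions of all these agents into teams correspond to solutions of the system.

Each symbol also supplies one *probe* per subformula of $\bar\psi$. A probe is initially off and may return to off at any time.

- The probe of atom $i$ switches on by observing the team type of $v_i$.
- The probe of a disjunction switches on by observing a switched-on probe of either argument.
- The probe of a conjunction switches on by observing switched-on probes of both arguments, one after the other.

The *alarms* are $e_0,\dots,e_h$ and the on-state of the probe of $\bar\psi$. Alarms vote $0$, and all other species vote $1$.

The type $t_*$ is bound without a guard, and every other type with guard $t_*$. Any team can be released on observing an alarm, and $t_*$ also on observing $t_*$.

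**Correctness of the reduction.** Every reachable configuration contains a free agent in some $e_i$ or a team $t_*$. Take such a configuration and switch all probes off.

If its teams form a good solution, no alarm can ever appear, so it lies in $\mathit{St}_1$. Otherwise it contains a free $e_i$, or two teams $t_*$, or teams that make $\bar\psi$ true. In each case we can produce an alarm, release all teams, and return to $I(x)$. From $I(x)$ any good solution can be assembled, starting with $t_*$.

Hence $\mathit{post}^*(I(x))\subseteq\mathit{pre}^*(\mathit{St}_1)$ iff a good solution exists for $x$. The protocol computes the constant $1$ iff the sentence is valid. ∎

**Remark 3.3.** It is essential that members leave a team unchanged. Otherwise a two-way transition $a,b\to c,d$ could be replaced by $a+b\to t$ and $t\to c+d$, with $o(t)=o(a)$. Correctness would then be Ackermann-hard already for pairs.

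## 4 Reachability: The Pruning Theorem

We summarize an execution by counting the agents that pass from each initial situation to each final one. We then show that these counts matter only up to a threshold.

### 4.1 Transfer Vectors

The set of *slots* is $A=Q\cup\{(t,q):\mu(t)(q)>0\}$. A free agent in state $q$ occupies slot $q$. A member in state $q$ of a team of type $t$ occupies slot $(t,q)$. For a configuration $C$, the vector $\hat C\in\mathbb N^A$ counts the agents in each slot:
$$\hat C(q)=C(q),\qquad \hat C(t,q)=C(t)\,\mu(t)(q).$$

Consider a finite execution, in which step $i$ leads from time $i-1$ to time $i$. Give identities to its agents and teams. For each step, fix its participants and, if it is guarded, the observed agent or team, called its *witness*. A team is

- *permanent* if it exists throughout;
- *initial* if it exists at time $0$ and is released;
- *final* if it is bound in some step and never released;
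- *transient* if it is both bound and released.

The *bunch* $(\alpha,\beta)$ consists of the agents outside permanent teams that begin in slot $\alpha$ and end in slot $\beta$.

**Definition 4.1.** The *transfer vector* $f\in\mathbb N^{(A\times A)\cup T}$ of the execution gives the size $f(\alpha,\beta)$ of each bunch and the number $f(t)$ of permanent teams of each type. A vector is *realizable* if it is the transfer vector of some execution. It is *balanced* if there are $X,X'\in\mathbb N^S$ such that
$$\sum_\beta f(\alpha,\beta)=\hat X(\alpha)\ \ (\alpha\in A),\qquad \sum_\alpha f(\alpha,\beta)=\hat X'(\beta)\ \ (\beta\in A).\tag{1}$$
In that case $X$ and $X'$ are unique, and we put
$$\mathrm{src}(f)=X+\sum_tf(t)\,t,\qquad \mathrm{tgt}(f)=X'+\sum_tf(t)\,t.$$

A realizable vector is balanced, and every execution realizing it leads from $\mathrm{src}(f)$ to $\mathrm{tgt}(f)$.

**Example 4.2.** Suppose a team $t$ with $\mu(t)=p+q$ is released, and its agent in $p$ then moves to $p'$. The nonzero entries of the transfer vector are $f((t,p),p')=f((t,q),q)=1$.

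### 4.2 Pruning

Let $W=\sum_t|\mu(t)|$ and $r=|Q|+4W$.

**Theorem 4.3 (Pruning).** Let $f$ be realizable, and let $f'$ be balanced with $\min(f',r)=\min(f,r)$. Then $f'$ is realized by an execution in which at most two transient teams of each type exist at any time.

The proof extends the pruning of bunches in [11], where one agent waits in a state between the first and last visits to it. Here we must also preserve the teams that are observed, and these may mix agents from different bunches.

*Proof.* Fix an execution realizing $f$. Call a bunch *large* if it has at least $r$ agents. The other bunches have the same size in $f'$, and large bunches have size at least $r$ in $f'$.

**Selecting teams.** For each type $t$, *distinguish* the initial team of type $t$ that is released last and the final team of type $t$ that is bound first, if they exist.

A transient team bound in step $b$ and released in step $c$ has as its *lifetime* the open real interval $(b,c)$. For each type, *select* a minimal family of transient teams whose lifetimes have the same union as those of all transient teams of that type. Among three intervals with a common point, one is contained in the union of the other two. So at most two selected teams of each type exist at any time.

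**The new agents.** The new execution has $f'(t)$ permanent teams of each type $t$. Its other agents are of three kinds. We specify their states at each time of the original execution.

1. *Kept agents* are the agents of the bunches that are not large, together with the members of the distinguished teams. They retain their sequences of states. A large bunch contains at most $2W$ of them.

2. *Sentinels.* Let $e$ be a large bunch, and let $q$ be a state in which some agent of $e$ is free at some time. Let $\lambda$ and $\lambda'$ be the first and last such times, attained by agents $u$ and $u'$ of $e$. We add to $e$ a total of $1+2\sum_t\mu(t)(q)$ sentinels for $(e,q)$. Each copies the states of $u$ up to time $\lambda$, stays in $q$ until $\lambda'$, and then copies the states of $u'$. A bunch receives at most $|Q|+2W$ sentinels.

3. *Followers.* A large bunch $e$ now has at most $r\le f'(e)$ agents. We bring its size to $f'(e)$ by adding agents that copy the states of an arbitrary original agent of $e$.

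**The new teams.** Distinguished teams keep their members and their release or binding step.

Since $f'$ is balanced, the other agents whose initial slot belongs to type $t$ can be partitioned into teams of type $t$. All these teams are released in the *first* step in which the original execution releases an initial team of type $t$. Such a step exists whenever it is needed, because $f$ and $f'$ have the same support.

Symmetrically, the other agents whose final slot belongs to type $t$ are partitioned into teams of type $t$. These are bound in the *last* step in which the original execution binds a final team of type $t$.

Unselected transient teams are omitted. A selected team is bound and released in its original steps $b$ and $c$, and its kept members take part themselves.

Every other member of a selected team belongs to a large bunch $e$, and is free in some state $q$ at times $b-1$ and $c$. Hence $\lambda\le b-1$ and $c\le\lambda'$ for $(e,q)$. We replace this member by a sentinel for $(e,q)$ that is free at time $b-1$. We never use the first sentinel for this purpose. The others suffice, because the selected teams existing at any one time have at most $2\sum_t\mu(t)(q)$ members in state $q$.

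**Consistency.** Consider a kept agent or a follower. Each of its periods of membership in a team is contained in the corresponding period of the original agent that it copies. Indeed, we have only made releases earlier, made bindings later, and omitted teams. So the agent is free whenever the original is free, and its state is constant while it is bound.

For a sentinel, the initial period of membership is contained in that of $u$, and ends before $\lambda$. The final period is contained in that of $u'$, and begins after $\lambda'$. Its transient periods lie strictly between $\lambda$ and $\lambda'$, when its state is $q$.

Thus every agent is free when it moves or joins a team, and every team has the right members. The changes between times $i-1$ and $i$ consist of zero or more applications, to disjoint participants, of the rule used in the original step $i$.

**Guards.** It remains to find, for each guarded step $i$, a witness of the required species that is unchanged between times $i-1$ and $i$. The applications of the rule can then be performed one after another. We distinguish cases by the original witness.

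- If it is a free kept agent, use that agent.
- If it is another free agent, in bunch $e$ and state $q$, then $\lambda\le i-1$ and $i\le\lambda'$. Use the first sentinel for $(e,q)$.
- If it is a permanent team of type $t$, then $f(t)\ge1$, and so $f'(t)\ge1$.
- If it is an initial team, it is released after step $i$. So is the distinguished initial team of its type.
- If it is a final team, it is bound before step $i$. So is the distinguished final team of its type.
- If it is a transient team, then $i$ lies in its lifetime, and hence in that of a selected team of its type.

We have constructed an execution with transfer vector $f'$, whose transient teams are the selected ones. ∎

## 5 Set Reachability: The Closure Theorem

Call a vector $\tau$ *admissible* if $\tau=\min(f,r)$ for some realizable $f$. By the Pruning Theorem, a balanced vector is realizable iff its truncation at $r$ is admissible. We first bound the size of representatives, and then describe the sets that occur in Proposition 2.5.

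**Lemma 5.1.** There is an exponential $K\ge r$, computable in polynomial time, with the following property. For every balanced $f$ there is a balanced $f'\le f$ with $\min(f',r)=\min(f,r)$ and $|f'|\le K$.

*Proof.* The equations (1) form a homogeneous system in $(f,X,X')$. By Fact 2.1, the given solution is a sum of solutions of exponential size. For each entry of $f$, mark $r$ summands that are positive in that entry, or all such summands if there are fewer. The sum of the marked summands gives $f'$. ∎

**Lemma 5.2.** The set of admissible vectors is computable in exponential time.

*Proof.* By Lemma 5.1 and Theorem 4.3, $\tau$ is admissible iff some $f$ with $|f|\le K$ and $\min(f,r)=\tau$ is realized by an execution with at most two transient teams of each type at any time.

Given a balanced $f$, we guess such an execution from $\mathrm{src}(f)$ step by step, declaring each new team to be transient or final. We store in binary:

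- the number of permanent and of unreleased initial teams of each type;
- the number of free agents with each initial slot and current state;
- the same numbers for the members of each existing transient team;
- the same numbers, summed over all final teams of each type.

These data determine the current configuration and, at the end, the transfer vector. They occupy polynomial space, so the search takes exponential time. There are exponentially many vectors $f$ to try. ∎

**Lemma 5.3.** $C\in\mathit{St}_b$ iff $\min(C,K)\in\mathit{St}_b$.

*Proof.* Adding agents or teams disables no rule, so $\mathit{St}_b$ is downward closed. This gives one direction.

Conversely, suppose $C$ reaches a configuration containing a voter for $1-b$, by an execution with transfer vector $f$. The vector $f'$ of Lemma 5.1 is realizable. It has the same support as $f$, so $\mathrm{tgt}(f')$ contains that voter. Hence $\mathrm{src}(f')\notin\mathit{St}_b$. Since $\mathrm{src}(f')\le\min(C,K)$, we get $\min(C,K)\notin\mathit{St}_b$. ∎

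**The transfer matrix.** For a configuration $C$, consider the following equations in the unknowns $y=(f,X')$, with one equation of each kind per slot:
$$\sum_\beta f(\alpha,\beta)+\sum_tf(t)\,\hat t(\alpha)=\hat C(\alpha),\qquad \sum_\alpha f(\alpha,\beta)-\hat X'(\beta)=0.\tag{2}$$
Their nonnegative solutions correspond exactly to the balanced vectors $f$ with $\mathrm{src}(f)=C$. We write (2) as $My=(\hat C,0)$. The matrix $M$ depends only on the protocol. Let $m$ be the least common multiple of its nonzero subdeterminants.

**Theorem 5.4 (Closure).** Given a team protocol, one can compute the following in exponential time.

(a) A formula $\mathrm{Reach}(C,C',w)$ such that $C\xrightarrow{*}C'$ iff $\exists w\,\mathrm{Reach}(C,C',w)$. It has polynomially many variables, exponential norm, and no congruences.

(b) For $b\in\{0,1\}$, a formula $\Psi_b(C)$ that defines $\mathit{pre}^*(\mathit{St}_b)$. It has exponential norm, and its period divides $m$.

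*Proof.* (a) Let $w=(f,X,X')$. The formula states that $w$ is nonnegative and satisfies (1), that $C=\mathrm{src}(f)$ and $C'=\mathrm{tgt}(f)$, and that $\min(f,r)$ is one of the admissible vectors. The last condition is a disjunction of conjunctions of constraints $f(e)=\tau(e)$ and $f(e)\ge r$. Theorem 4.3 and Lemma 5.2 give the claim.

(b) We have $C\in\mathit{pre}^*(\mathit{St}_b)$ iff (2) has a nonnegative solution $y=(f,X')$ such that
$$\min(f,r)\text{ is admissible}\qquad\text{and}\qquad X'+\sum_tf(t)\,t\in\mathit{St}_b.\tag{3}$$
By Lemma 5.3 and $K\ge r$, condition (3) depends only on $\min(y,K)$.

Let $Y_b$ be the set of vectors with entries in $\{0,\dots,K\}$ that satisfy (3). This set is computable in exponential time. Admissibility is covered by Lemma 5.2. Stability of a configuration of exponential size is decided by exploring the exponentially many configurations with the same number of agents.

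For $y_0\in Y_b$, let $F(y_0)$ be the set of indices at which $y_0$ equals $K$. The vectors with truncation $y_0$ form the set $y_0+\mathbb N^{F(y_0)}$. Therefore
$$C\in\mathit{pre}^*(\mathit{St}_b)\iff\bigvee_{y_0\in Y_b}\ (\hat C,0)-My_0\in M\mathbb N^{F(y_0)}.$$
The matrix $M$ has polynomial dimensions and exponential entries, so its subdeterminants are exponential. Applying Lemma 2.3 to each disjunct yields $\Psi_b$. ∎

**Corollary 5.5.** The sets of predecessors and successors of a Presburger set are effectively Presburger. Every predicate computed by a team protocol is Presburger.

*Proof.* The first statement follows from Theorem 5.4(a). For the second, no configuration reachable from $I(x)$ lies in both $\mathit{St}_0$ and $\mathit{St}_1$, since it contains a voter. So if the protocol computes $\varphi$, Proposition 2.5 shows that $\varphi(x)=1$ iff $\Psi_1(I(x))$ holds. ∎

## 6 Upper Bounds

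### 6.1 Small Counterexamples

The matrix $M$ has exponentially many subdeterminants, so $m\le2^{2^{\mathrm{poly}(n)}}$. For simple protocols the bound is much better. The reason is a classical property of incidence matrices of signed graphs [21].

**Lemma 6.1.** For a simple protocol, $m$ divides $2^{2|A|}\prod_t|\mu(t)|^2$. In particular, $m$ is exponential.

*Proof.* We inspect the columns of $M$.

- The column of $f(\alpha,\beta)$ has two nonzero entries, both equal to $1$.
- The column of $X'(q)$, for $q\in Q$, has a single nonzero entry $-1$.
- If $t$ is a pair of different states, the columns of $f(t)$ and $X'(t)$ each have two nonzero entries $\pm1$.
- Otherwise, these two columns each have a single nonzero entry $\pm|\mu(t)|$.

Divide the columns of the last kind by $|\mu(t)|$. The resulting matrix has $2|A|$ rows, entries in $\{0,\pm1\}$, and at most two nonzero entries per column. It suffices to show that every square submatrix of order $k$ has determinant $0$ or $\pm2^j$ with $j\le k$.

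If some row or column has at most one nonzero entry, expand along it and use induction. Otherwise, counting the nonzero entries shows that every row and column has exactly two. After permuting rows and columns, the submatrix is block diagonal with one block per cycle. The determinant of each block is a sum of two terms $\pm1$, and so is $0$ or $\pm2$. ∎

**Theorem 6.2.** If a team protocol does not compute $\varphi$, then it fails on an input of size at most $2^{2^{\mathrm{poly}(n)}}$. If the protocol is simple, it fails on an input of size at most $2^{\mathrm{poly}(n)}$.

*Proof.* By Proposition 2.5 and Theorem 5.4, the protocol fails on $x$ iff there are $C$ and $w$ satisfying
$$x\ge0\ \wedge\ |x|\ge2\ \wedge\bigvee_{b\in\{0,1\}}\Big(\varphi(x)=b\ \wedge\ \mathrm{Reach}(I(x),C,w)\ \wedge\ \neg\Psi_b(C)\Big).\tag{4}$$
This formula has polynomially many variables and exponential norm. Its period divides the product of $m$ and the moduli of $\varphi$. By Fact 2.2, if it is satisfiable then it has a solution with entries at most $m\cdot2^{\mathrm{poly}(n)}$. The two bounds on $m$ give the result. ∎

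### 6.2 Complexity of Correctness

**Theorem 6.3.**

(a) Single-input correctness of team protocols is in PSPACE.

(b) Correctness of simple team protocols is in PSPACE.

(c) Correctness of team protocols is in coNEXP.

*Proof.* (a) All configurations reachable from $I(x)$ have the same number of agents, so each can be stored in polynomial space. Reachability between them is in PSPACE by Savitch's theorem. By enumerating configurations, we can then decide in polynomial space membership in $\mathit{St}_b$, membership in $\mathit{pre}^*(\mathit{St}_b)$, and the inclusion of Proposition 2.5.

(b) By Theorem 6.2, it suffices to enumerate the inputs of exponential size. Each has a binary encoding of polynomial length. Evaluate $\varphi$ on it and apply (a).

(c) Formula (4) is computable in exponential time. If it is satisfiable, it has a solution with exponentially many bits. Guessing and checking this solution shows that incorrectness is in NEXP. ∎

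Together with Theorems 2.6, 3.1, 3.2 and 5.4 and Corollary 5.5, this proves the Main Theorem.

**Remark 6.4.** The same argument settles two related problems.

A protocol computes no predicate at all iff, for some input $x$, there are $C_0$ and $C_1$ reachable from $I(x)$ with $\neg\Psi_0(C_0)$ and $\neg\Psi_1(C_1)$. So well-specification also has the upper bounds (b) and (c).

Reachability between two sets given by formulas does not involve $\Psi_b$. It therefore has exponential witnesses, and is in PSPACE for all team protocols.

Finally, the bound on $m$ shows that simple protocols need teams of arbitrarily large size.

**Corollary 6.5.** Let $p$ be an odd prime. No simple protocol whose teams all have fewer than $p$ members computes $x\equiv0\pmod p$.

*Proof.* Over a one-letter alphabet, the computed predicate $\Psi_1(I(x))$ is eventually periodic with period $m$. By Lemma 6.1, $p$ does not divide $m$. ∎

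## 7 Related models and approaches

The closest work is [11], together with the proof by Raskin, Weil-Kennedy and Esparza [20] that IO nets have a semilinear reachability relation. For $T=\emptyset$, the threshold in Theorem 4.3 is $|Q|$, as in the pruning lemma of [11]. The Closure Theorem of [11] concerns sets defined by upper and lower bounds on individual states. These do not suffice in the presence of teams, which is why we need transfer vectors and control over subdeterminants.

Other extensions of IO include branching IO nets [20] and reconfigurable broadcast networks [3]. In these models agents cannot be matched one to one, and the corresponding broadcast protocols still compute only combinations of predicates $x\ge c$.

Blondin, Esparza, Jaax and Meyer [4] introduced a class of standard protocols that has full expressive power and can be recognized by constraint solving. Membership in it is a sufficient condition for well-specification, and a protocol outside it receives no verdict. Our restriction is on the communication primitive, and our algorithms decide correctness for every protocol that uses this primitive.

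Binding without change of the constituents is also the basis of thermodynamic binding networks [9]. Their outcome is defined by a global optimum, whereas ours is reached by local rules under fairness. Kini and Doty [16] consider reaction networks whose reactions may run backwards finitely often, and show that these still compute all semilinear predicates. That model strengthens the adversary and leaves the reactions unrestricted.

## 8 Conclusion

Computing all Presburger predicates does not force a non-elementary correctness problem. Observation together with pairs and quorums is enough for full expressive power. Verifying such protocols for all inputs is PSPACE-complete, as it is for observation alone. Allowing arbitrary teams raises the complexity to coNEXP, and allowing members to change state on release restores Ackermann-hardness.

Three questions remain open. The first is the exact complexity for arbitrary teams with unit inputs, which lies between PSPACE and coNEXP. The second is whether teams can be assembled one agent at a time without losing the Closure Theorem. The third is whether every Presburger predicate has a simple team protocol that stabilizes quickly under a random scheduler.

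## References

[1] D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer, R. Peralta. Computation in networks of passively mobile finite-state sensors. *Distributed Computing* 18(4), 2006.

[2] D. Angluin, J. Aspnes, D. Eisenstat, E. Ruppert. The computational power of population protocols. *Distributed Computing* 20(4), 2007.

[3] A. R. Balasubramanian, L. Guillou, C. Weil-Kennedy. Parameterized analysis of reconfigurable broadcast networks. FoSSaCS 2022. See also the authors' erratum concerning the complexity bounds.

[4] M. Blondin, J. Esparza, S. Jaax, P. J. Meyer. Towards efficient verification of population protocols. PODC 2017.

[5] N. E. Buchler, M. Louis. Molecular titration and ultrasensitivity in regulatory networks. *Journal of Molecular Biology* 384, 2008.

[6] H.-L. Chen, D. Doty, D. Soloveichik. Deterministic function computation with chemical reaction networks. *Natural Computing* 13(4), 2014.

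[7] D. Chistikov, C. Haase. The taming of the semi-linear set. ICALP 2016.

[8] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.

[9] D. Doty, T. A. Rogers, D. Soloveichik, C. Thachuk, D. Woods. Thermodynamic binding networks. DNA 2017.

[10] J. Esparza, P. Ganty, J. Leroux, R. Majumdar. Verification of population protocols. *Acta Informatica* 54(2), 2017.

[11] J. Esparza, S. Jaax, M. Raskin, C. Weil-Kennedy. The complexity of verifying population protocols. *Distributed Computing* 34(2), 2021. arXiv:1912.06578.

[12] S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific Journal of Mathematics* 16(2), 1966.

[13] C. Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. CSL-LICS 2014.

[14] C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. ICALP 2024.

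[15] P. Jančar, J. Leroux, J. Valůšek. Structural liveness of conservative Petri nets. *Logical Methods in Computer Science* 22(4), 2026. arXiv:2503.11590.

[16] R. Kini, D. Doty. Reverse-robust computation with chemical reaction networks. arXiv:2604.14355, 2026.

[17] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.

[18] J. Leroux, S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.

[19] L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.

[20] M. Raskin, C. Weil-Kennedy, J. Esparza. Flatness and complexity of immediate observation Petri nets. CONCUR 2020.

[21] T. Zaslavsky. Signed graphs. *Discrete Applied Mathematics* 4(1), 1982.
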